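\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asm}{Assumption}
\renewcommand{\theasm}{\Alph{asm}}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bbT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\nil}{O(n^{-\infty})}
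\newcommand{\Fp}{F^{\mathrm p}}
\newcommand{\Fnp}{F^{\mathrm{np}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal Accuracy of the Bootstrap for Expanding Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to logarithmic factors, how accurately the distribution of a Birkhoff sum can be bootstrapped from $n$ points of one orbit of an unknown, smooth or piecewise smooth, expanding map. The orbit is stationary or has a known initial law, and the observable is not cohomologous to a step function. We first prove Edgeworth expansions of every order that are uniform over $C^1$ perturbations of the map. They show that the pivoted and non-pivoted spline bootstraps of Fernando and Zou have errors $n^{-3/2}$ and $n^{-1}$, where $o(n^{-1/2})$ and at best $O(n^{-1/3})$ were known. For $C^r$ maps, $r\ge2$, we then construct an estimator of the map that lowers the errors to $n^{-r}$ and $n^{-r+1/2}$, and we prove that no procedure has better exponents.
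\end{abstract}
\keywords{dynamical systems, the bootstrap, continuous Edgeworth expansions, expanding maps, minimax rates}
\subjclass[2020]{62F40, 37A50, 62C20}
\maketitle
\tableofcontents

\section{Introduction}

Time averages are the basic statistics of a chaotic system. Suppose that we observe $X_0,\dots,X_{n-1}$, where
\[
X_0\sim\mu,\qquad X_i=g(X_{i-1}),
\]
and the map $g$ is unknown. To quantify the uncertainty in the average of a known observable $h$, we need the distribution of $S_n=\sum_{i<n}h(X_i)$. Fernando and Zou \cite{FZ} proposed to estimate $g$ and to simulate orbits of the estimated map. Their \emph{pivoted} bootstrap approximates the law of $(S_n-nA)/(\sigma\sqrt n)$, and their \emph{non-pivoted} bootstrap that of $(S_n-nA)/\sqrt n$. Here $A$ and $\sigma^2$ are the asymptotic mean and variance.

The main theorem of \cite{FZ} is a first-order Edgeworth expansion that persists under perturbation of the system. It gives the pivoted bootstrap an error $o(n^{-1/2})$ in the Kolmogorov distance. The rate $O(n^{-1})$, which is classical for independent data \cite{Hall}, is left there for future work.

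In this paper we extend the expansion to all orders and find the best possible accuracy for expanding maps in dimension one. The results are as follows, with powers of $\log n$ omitted in the last three rows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
\hline
 & pivoted & non-pivoted\\ \hline
\cite{FZ}, piecewise $C^2$ maps & $o(n^{-1/2})$ & $O(n^{-1/6})$\\
\cite{FZ}, $C^2$ circle maps & $o(n^{-1/2})$ & $O(n^{-1/3})$\\ \hline
Splines, both classes (Theorem \ref{thm:spline}) & $n^{-3/2}$ & $n^{-1}$\\
Calibrated estimator, $C^r$ maps (Theorem \ref{thm:upper}) & $n^{-r}$ & $n^{-r+1/2}$\\
Lower bound for every procedure (Theorem \ref{thm:lower}) & $n^{-r}$ & $n^{-r+1/2}$\\ \hline
\end{tabular}
\end{center}
We also show that $n^{-r+1/2}$ is the minimax rate for estimating $A$ and $\sigma$, and that the rates for linear splines cannot be improved (Proposition \ref{prop:linear}). The maps need not be Markov.

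These rates are faster than for independent data because an orbit reveals the graph of $g$ without noise. Interpolation recovers $g'$ to within about $n^{-r+1}$. To first order, the resulting error in each Edgeworth coefficient is the integral of the error in $g'$ against a rough weight. We estimate this integral from second differences at close returns of the orbit and correct the map accordingly. This gains a factor $n^{-1/2}$.

Our hypotheses are stronger than those of \cite{FZ}. We treat bounded observables, we require $\inf|g'|>2$ for discontinuous maps, and we replace non-arithmeticity by a condition of Cram\'er type. Some such condition is needed for higher-order expansions (Remark \ref{rem:cramer}). For a smooth observable of a smooth circle map, ours amounts to $\sigma>0$. We assume that the orbit is stationary or that $\mu$ is known, since otherwise no procedure beats $n^{-1/2}$ (Remark \ref{rem:mu}). We do not determine the optimal powers of $\log n$.

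We draw on three lines of earlier work. First, expansions of all orders for a fixed system are due to Fernando and Liverani \cite{FL} and Fernando and P\`ene \cite{FP}; see \cite{CF,Ha} for recent extensions. Section \ref{sec:edge} is a uniform version of their argument. Stability of spectral data goes back to \cite{Ke,KL}, and it was applied to the variance in \cite{CrF}.

Second, we control high frequencies by Dolgopyat's cancellation mechanism \cite{Do}. For a fixed piecewise $C^2$ map and observable, Butterley and Eslami \cite{BE} proved a stronger estimate than ours under the same non-degeneracy condition. We need an estimate that is uniform over maps such as linear splines, whose number of breakpoints is unbounded, and we give a direct proof.

Finally, the gain of $n^{-1/2}$ from random sampling, and the matching lower bound by bumps with random signs, originate in Bakhvalov's work on integration \cite{Ba}; see \cite{BCLY,LPSZ} for statistical versions. Our functionals involve a derivative and a rough weight, and the unknown map also generates the design. We know of no earlier minimax result for this problem.

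The article has two parts. Part \ref{part:one} proves the expansions under spectral assumptions and verifies these for expanding maps. Part \ref{part:two} describes the algorithm, bounds its error and proves optimality.

\section{Notation and Preliminaries}

A \emph{system} on a probability space $(X,m)$ is a triple $\theta=(g,h,\mu)$ consisting of a non-singular map, a bounded real observable and a probability measure with density $\rho_\mu$. Let $\cL$ be the transfer operator of $g$ with respect to $m$. For $z\in\mathbb C$ put
\[
\cL_zf=\cL(e^{zh}f),\qquad S_k=\sum_{j<k}h\circ g^j,\qquad\text{so that}\qquad \E_\mu e^{zS_k}=m(\cL_z^k\rho_\mu).
\]
With $A=\lim\E_\mu S_k/k$ and $\sigma^2=\lim\E_\mu(S_k-kA)^2/k$, the distribution functions of interest are
\[
\Fp_\theta(x)=\Prob_\mu\big(S_n-nA\le x\sigma\sqrt n\big),\qquad \Fnp_\theta(x)=\Fp_\theta(x/\sigma).
\]
The standard normal distribution function and density are $\fN$ and $\fn$. A tilde marks the objects attached to a second system $\tilde\theta$.

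Throughout, $n$ is large and
\[
N=\lceil\log^2n\rceil .
\]
We write $\Ot(x)$ for a quantity bounded by $C(\log n)^Cx$. A quantity is \emph{negligible}, written $\nil$, if it is $O(n^{-K})$ for every $K$. The constants $C,c>0$ and $\kappa\in(0,1)$ may change from line to line and are uniform over the family of systems considered. Note that $\kappa^N$ is negligible.

\part{Continuous Edgeworth Expansions}\label{part:one}

\section{Spectral Assumptions}

Let $\Theta$ be a family of systems, and let $\cB\subset L^1(m)$ be a Banach space with $\|f\|_1\le\|f\|$. We compare systems through the weak distance
\[
d=d(\theta,\tilde\theta)=\sup_{\|f\|\le1}\big(\|\cL f-\tilde\cL f\|_1+\|(h-\tilde h)f\|_1\big)+\|\rho_\mu-\rho_{\tilde\mu}\|_1 .
\]

\begin{asm}\label{A}
For all $\theta\in\Theta$ and $f\in\cB$ we have $\|h\|_\infty\le C$, $\|hf\|\le C\|f\|$ and $\|\rho_\mu\|\le C$. There is a probability density $\rho=\rho_g$ with $\|\rho\|\le C$ and $\|\cL^kf-m(f)\rho\|\le C\kappa^k\|f\|$ for all $k\ge0$.
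\end{asm}

The family $\cL_z$ is analytic on $\cB$, and the resolvents of $\cL$ are bounded uniformly in $\theta$ on circles separating $1$ from the rest of the spectrum. Analytic perturbation theory \cite{HH} therefore gives $z_0>0$, independent of $\theta$, such that
\begin{equation}\label{eq:dec}
\cL_z^kf=e^{kP(z)}\big(m_z(f)\phi_z+O(\kappa^k\|f\|)\big)\quad\text{in }\cB,\qquad|z|\le z_0 .
\end{equation}
Here $\cL_z\phi_z=e^{P(z)}\phi_z$, $m_z\circ\cL_z=e^{P(z)}m_z$ and $m(\phi_z)=m_z(\phi_z)=1$. The functions $P$, $\phi_z$, $m_z$ and $Q(z)=\log m_z(\rho_\mu)$ are analytic and uniformly bounded, with $P(0)=Q(0)=0$, $\phi_0=\rho$ and $m_0=m$. By the Schwarz lemma,
\begin{equation}\label{eq:mgf}
\E_\mu e^{zS_k}=e^{kP(z)}\big(e^{Q(z)}+O(\kappa^k|z|)\big).
\end{equation}
Hence $A=P'(0)$ and $\sigma^2=P''(0)$. We put $b=Q'(0)$, so that $\E_\mu S_k=kA+b+O(\kappa^k)$, and $\gamma=P'''(0)/\sigma^3$.

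\begin{asm}\label{B}
We have $\inf_\Theta\sigma>0$. For all $s_1,K>0$, the supremum of $|\E_\mu e^{isS_n}|$ over $\theta\in\Theta$ and $s_1\le|s|\le n^K$ is negligible.
\end{asm}

\begin{lem}\label{lem:stab}
Under Assumption \ref{A}, for all large $k$ and all $|z|\le1/k$,
\begin{gather}
m_z(f)=m\big(e^{zS_k-kP(z)}f\big)+O(\kappa^k\|f\|),\qquad |m_z(f)|\le C\|f\|_1+C\kappa^k\|f\|,\label{eq:weak}\\
|P(z)-\tilde P(z)|+|Q(z)-\tilde Q(z)|+\|\phi_z-\tilde\phi_z\|_1\le Ck^2(d+\kappa^k).\label{eq:stab}
\end{gather}
The $j$th derivatives of $P-\tilde P$ and $Q-\tilde Q$ at $0$ are at most $C_jk^{j+2}(d+\kappa^k)$ in modulus.
\end{lem}

\begin{proof}
Integrating \eqref{eq:dec} gives \eqref{eq:weak}, since $zS_k$ and $kP(z)$ are bounded. For $j\le k+1$ the operators $\cL_z^j$ are uniformly bounded on $\cB$ and on $L^1$. Also $\|\cL_zf-\tilde\cL_zf\|_1\le Cd\|f\|$. Telescoping gives $\|\cL_z^j\rho_\mu-\tilde\cL_z^j\rho_{\tilde\mu}\|_1\le Ckd$.

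Put $E_j=m(\cL_z^j\rho_\mu)$. By \eqref{eq:dec}, $|E_k|\asymp1$ and, up to errors $O(\kappa^k)$,
\[
\phi_z=\cL_z^k\rho_\mu/E_k,\qquad e^{P(z)}=E_{k+1}/E_k,\qquad e^{Q(z)}=e^{-kP(z)}E_k .
\]
Comparing these formulas for $\theta$ and $\tilde\theta$ proves \eqref{eq:stab}. The last claim is Cauchy's estimate.
\end{proof}

Since $P$ and $\phi_z$ do not depend on $\mu$, the last term of $d$ may be dropped in their bounds.

\section{Continuous Edgeworth Expansions of All Orders}\label{sec:edge}

\begin{thm}\label{thm:edge}
Under Assumptions \ref{A} and \ref{B} there are polynomials $p_{\theta,j}$ such that, for every $q\ge1$,
\begin{equation}\label{eq:edge}
\sup_{\theta\in\Theta}\sup_{x\in\mathbb R}\Big|\Fp_\theta(x)-\fN(x)-\sum_{j=1}^q\frac{p_{\theta,j}(x)}{n^{j/2}}\fn(x)\Big|\le C_qn^{-(q+1)/2}.
\end{equation}
The polynomial $p_{\theta,j}$ is even for odd $j$ and odd for even $j$, and
\[
p_{\theta,1}(x)=\frac\gamma6(1-x^2)-\frac b\sigma .
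\]
The coefficients of $p_{\theta,j}-p_{\tilde\theta,j}$ are at most $C_jd\log^{C_j}(2+1/d)$ in modulus.
\end{thm}

In particular, one may use the polynomials of a fixed system $\theta_0$, with error $o(n^{-q/2})$, whenever $d=d(\theta,\theta_0)$ satisfies $d\log^{C}(1/d)=o(n^{-(q-1)/2})$. For $q=1$ this only asks that $d\to0$, as in \cite{FZ}.

\begin{proof}
For real $t$ and complex $\tau$ with $|\tau t|\le\delta_1$, define
\[
\Psi(\tau,t)=\sum_{j\ge1}\tau^j\Big(\frac{P^{(j+2)}(0)}{(j+2)!}\Big(\frac{it}\sigma\Big)^{j+2}+\frac{Q^{(j)}(0)}{j!}\Big(\frac{it}\sigma\Big)^j\Big).
\]
If $\delta_1$ is small, then $|\Psi|\le t^2/4+C$. Expand $e^\Psi=1+\sum_{j\ge1}\tau^j\pi_j(it)$. The polynomial $\pi_j$ has the parity of $j$ and vanishes at $0$. Its coefficients are universal polynomials in $1/\sigma$ and the derivatives of $P$ and $Q$ at $0$.

Define $p_{\theta,j}$ by replacing each monomial $w^l$ of $\pi_j(w)$ by $-\mathrm{He}_{l-1}(x)$, where $\mathrm{He}_l$ is the monic Hermite polynomial. Then $p_{\theta,j}\fn$ has Fourier--Stieltjes transform $\pi_j(it)e^{-t^2/2}$. This gives the parity and the formula for $p_{\theta,1}$. Lemma \ref{lem:stab} with $k\asymp\log(2+1/d)$ gives the last assertion.

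Now take $\tau=n^{-1/2}$, and let $\varphi$ be the characteristic function of $\Fp_\theta$. By \eqref{eq:mgf} and Cauchy's estimate in $\tau$, for $|t|\le\delta_1\sqrt n/2$,
\[
\Big|\varphi(t)-e^{-t^2/2}\Big(1+\sum_{j\le q}\tau^j\pi_j(it)\Big)\Big|\le Ce^{-t^2/4}\big(|\tau t|^{q+1}+\kappa^n|t|\big).
\]
For $\delta_1\sqrt n/2\le|t|\le T=n^{(q+1)/2}$ both terms on the left are negligible, the first by Assumption \ref{B}. Esseen's smoothing inequality \cite[XVI.3]{Fe} bounds the error in \eqref{eq:edge} by $C/T$ plus the integral over $[-T,T]$ of the left side divided by $|t|$. This proves \eqref{eq:edge}.
\end{proof}

For a bounded function $H$ on $\mathbb R$, put
\[
T^{\mathrm p}(H)=6\sqrt n\Big(\frac{H(0)}{\fn(0)}-\frac{H(1)+H(-1)}{2\fn(1)}\Big),\qquad T^{\mathrm{np}}(H)=\frac{H(1)-H(-1)}2 .
\]
These functionals will be used for the lower bounds.

\begin{cor}\label{cor:compare}
Under Assumptions \ref{A} and \ref{B}, up to negligible errors,
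\begin{align}
\|\Fp_\theta-\Fp_{\tilde\theta}\|_\infty&\le Cn^{-1/2}\big(|\sigma-\tilde\sigma|+|\gamma-\tilde\gamma|+|b-\tilde b|\big)+\Ot(d/n),\label{eq:cp}\\
\|\Fnp_\theta-\Fnp_{\tilde\theta}\|_\infty&\le C|\sigma-\tilde\sigma|+\Ot(d/\sqrt n),\label{eq:cnp}\\
T^{\mathrm p}(\Fp_\theta-\Fp_{\tilde\theta})&=\gamma-\tilde\gamma+\Ot(d/n),\label{eq:Tp}\\
T^{\mathrm{np}}(\Fnp_\theta-\Fnp_{\tilde\theta})&=\fN(1/\sigma)-\fN(1/\tilde\sigma)+\Ot(d/n).\label{eq:Tnp}
\end{align}
\end{cor}

\begin{proof}
Subtract the expansions \eqref{eq:edge} for $\theta$ and $\tilde\theta$, with $q$ arbitrarily large. In the non-pivoted case evaluate them at $x/\sigma$ and $x/\tilde\sigma$. By Lemma \ref{lem:stab} with $k=N$, the terms of index $j$ differ by $\Ot(dn^{-j/2})+\nil$, uniformly in $x$. This gives \eqref{eq:cp} and \eqref{eq:cnp}. By parity, $T^{\mathrm p}$ annihilates the terms with $j=2$, and $T^{\mathrm{np}}$ annihilates those with $j=1$. This gives \eqref{eq:Tp} and \eqref{eq:Tnp}.
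\end{proof}

\begin{rem}\label{rem:cramer}
Non-arithmeticity does not suffice for \eqref{eq:edge}. Let $g$ be the tripling map with Lebesgue measure, and let $h$ equal $0,1,\sqrt2$ on its three branches. Then $S_n$ is determined by two counts of variance $O(n)$, so it has an atom of mass at least $c/n$. Thus \eqref{eq:edge} fails for $q=2$.
\end{rem}

\section{Examples: Expanding Maps}\label{sec:maps}

Let $X=\bbT=\mathbb R/\mathbb Z$ with Lebesgue measure $m$. Interval maps are included by identifying the endpoints. Let $\cB=BV$, with norm $\|f\|=\Var f+\|f\|_1\ge\|f\|_\infty$.

Fix a finite non-empty set $Z\subset\bbT$, and call the components of its complement \emph{pieces}. The observable $h$ is fixed and extends to a $C^1$ function on the closure of each piece. The reference map $g_0$ is of one of two kinds.
\begin{itemize}
\item[(PW)] On each piece $g_0$ is $C^1$ with Lipschitz derivative, and $\inf|g_0'|>2$.
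\item[(SM)] On all of $\bbT$, $g_0$ is $C^1$ with Lipschitz derivative, and $\inf|g_0'|>1$. In this case every map considered is required to be continuous.
\end{itemize}

\begin{asm}\label{C}
(1) The map $g_0$ preserves a mixing, absolutely continuous probability measure whose density is bounded away from zero.

(2) No bounded measurable $u$ satisfies $h'=g_0'\cdot u\circ g_0-u$ almost everywhere.
\end{asm}

Condition (1) holds in case (SM), and in case (PW) for the covering maps considered in \cite{FZ}; see \cite{Li}. Condition (2) is taken from \cite{BE}. It says that $h$ is not cohomologous to a step function through a piecewise Lipschitz function.

In case (SM) with $h\in C^1(\bbT)$, condition (2) follows from $\sigma>0$. Indeed, integrating the equation gives $(\deg g_0-1)\,m(u)=0$, so a primitive of $u$ makes $h$ cohomologous to a constant. Condition (2) also holds for the doubling map with $h(x)=x^2$ or $x^4$ on $[0,1)$, since the series \eqref{eq:series} below differs along the leftmost and rightmost backward orbits. It fails for $h(x)=x$, which is cohomologous to a binary digit.

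For $B$ larger than the Lipschitz constant of $g_0'$, let $\cN=\cN(B,\eta)$ be the set of maps $g$ that are Lipschitz on each piece and satisfy
\[
\|g-g_0\|_\infty+\|g'-g_0'\|_\infty\le\eta,\qquad \Var_Jg'\le B|J|+\eta\quad\text{for all arcs $J$ inside a piece.}
\]
The derivative $g'$ may have any number of jumps. For small $\eta$ we have $|g'|\ge\lambda$ on $\cN$, with $\lambda>2$ in case (PW) and $\lambda>1$ in case (SM).

\begin{thm}\label{thm:maps}
Suppose that Assumption \ref{C} holds. For every such $B$ there is $\eta>0$ such that the systems $(g,h,\mu)$, with $g\in\cN$ and $\rho_\mu$ in any bounded subset of $BV$, satisfy Assumptions \ref{A} and \ref{B}. Moreover,
\begin{equation}\label{eq:d}
\|\cL f-\tilde\cL f\|_1\le C\big(\|g-\tilde g\|_\infty+\|g'-\tilde g'\|_1\big)\|f\|,\qquad g,\tilde g\in\cN .
\end{equation}
\end{thm}

\subsection{Proof of Theorem \ref{thm:maps}}
We decrease $\eta$ several times. This does not affect constants already obtained.

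\smallskip\noindent\emph{Step 1: variation estimates.}
We use the Lasota--Yorke inequality in Rychlik's form \cite{Ry}. Fix a finite partition $\cP$ into open arcs that refines the pieces, such that these arcs and their $g_0$-images are shorter than $1/4$. The elements $I$ of $\cP_k=\bigvee_{j<k}g^{-j}\cP$ are arcs on which $g^k$ has an inverse $\iota_I$. With $w=1/|(g^k)'|$, put
\[
V_k(f)=\sum_{I\in\cP_k}\Var\cL^k(f\one_I)=\sum_{I\in\cP_k}\Var(fw\one_I).
\]
Let $D_k=2^k$ in case (PW) and $D_k=k+1$ in case (SM). Fix $k_0$ with $4D_{k_0}\lambda^{-k_0}\le1/2$.

Cut $\bbT$ into equal short arcs $J$. For $k\le k_0$, each $J$ meets at most $D_k$ elements of $\cP_k$. This is because a short arc contains at most one endpoint of $\cP$, and in case (SM) the images of $J$ stay connected. If $|J|$ and $\eta$ are small, then also $\Var_{I\cap J}w\le\lambda^{-k}$. Therefore
\[
\sum_I\Var_J(fw\one_I)\le\lambda^{-k}\Var_Jf+3D_k\lambda^{-k}\sup_J|f|\le4D_k\lambda^{-k}\Var_Jf+C\int_J|f| .
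\]
Summing over $J$ gives $V_{k_0}(f)\le\frac12\Var f+C\|f\|_1$. Hence
\[
V_{k+k_0}(f)=\sum_{I\in\cP_k}V_{k_0}\big(\cL^k(f\one_I)\big)\le\tfrac12V_k(f)+C\|f\|_1,
\]
and so $V_k(f)\le C\kappa^k\Var f+C\|f\|_1$ for all $k$.

We have $\cL_{is}^kf=\sum_Ie^{isS_k\circ\iota_I}\cL^k(f\one_I)$ and $|(S_k\circ\iota_I)'|\le C$. Thus, for every arc $J$ and for $J=\bbT$,
\begin{equation}\label{eq:LY}
\Var_J\cL_{is}^kf\le C\kappa^k\Var f+C\|f\|_1+C|s|\int_J\cL^k|f| .
\end{equation}

\smallskip\noindent\emph{Step 2: the spectral gap.}
We claim that
\begin{equation}\label{eq:pert}
\|\cL f-\tilde\cL(f\tilde g'/g')\|_1\le C\|g-\tilde g\|_\infty\|f\| .
\end{equation}
An arc $I\in\cP$ contributes $u\circ g^{-1}$ and $u\circ\tilde g^{-1}$ to the two terms, where $u=f\one_I/|g'|$. Their $L^1$ distance is at most $2\|g-\tilde g\|_\infty\Var u$. This is clear for indicators of arcs, and it follows in general from the coarea formula. So \eqref{eq:pert} holds, and it implies \eqref{eq:d}.

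By \eqref{eq:LY} and the compactness of $BV\subset L^1$, the operator of $g_0$ is quasi-compact \cite{HH}. By Assumption \ref{C}(1) it has a spectral gap. If $g\in\cN$ and $m(f)=0$, telescoping with \eqref{eq:d} gives $\|\cL^kf\|_1\le C(\kappa^k+k\eta)\|f\|$. By \eqref{eq:LY}, $\|\cL^{2k}f\|$ obeys a bound of the same form. Choosing $k$ and then $\eta$ makes it at most $\|f\|/2$, which proves Assumption \ref{A}. By Lemma \ref{lem:stab}, $\rho_g\to\rho_{g_0}$ in $L^1$ and $\sigma(g)\to\sigma(g_0)$, uniformly on $\cN$ as $\eta\to0$.

\smallskip\noindent\emph{Step 3: two branches with different phases.}
By Assumption \ref{C}(1), all but finitely many points have a $g_0$-preimage. Remove from $\bbT$ the countable grand orbits of the exceptional points and of the endpoints of $\cP$. For a backward orbit $y_0,y_1,\dots$ in the remaining set, consider
\begin{equation}\label{eq:series}
\sum_{j\ge1}\frac{h'(y_j)}{(g_0^j)'(y_j)} .
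\end{equation}
If this depended only on $y_0$, it would define a bounded measurable solution $u$ of the equation in Assumption \ref{C}(2). So two backward orbits of some $y_0$ give sums that differ by a number $\Gamma\neq0$.

Let $\beta>0$ be small. Truncate the two orbits at a large depth $l$. By continuity of $h'$ and $g_0'$ on the pieces, there are an arc $J\ni y_0$ and constants $0<w_1,w_2\le\beta$ with the following property, provided $\eta$ is small. For each $g\in\cN$, two distinct inverse branches $\iota_1,\iota_2$ of $g^l$ are defined on $J$, and there
\[
w_j\le|\iota_j'|\le2w_j,\qquad|\Phi'-\Gamma|\le\beta,\qquad\text{where }\Phi=S_l\circ\iota_1-S_l\circ\iota_2 .
\]
In the next step, only the constants written $C_\beta$ depend on these choices.

\smallskip\noindent\emph{Step 4: high frequencies.}
Let $|s|$ be large, $\|f\|_1\le1$ and $\Var f\le s^2$. Choose $k\asymp\log|s|$ with $\kappa^k\le|s|^{-3}$, and put
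\[
f_1=\cL_{is}^kf,\qquad f_0=\cL^k|f|+(1-\|f\|_1)\rho_g .
\]
Then $|f_1|\le f_0\le C$, $m(f_0)=1$ and $\|f_0-\rho_g\|\le C/|s|$. By \eqref{eq:LY}, $\Var_{J'}f_1\le C(1+|s||J'|)$ for every arc $J'$.

On $J$ define $\xi_j=|\iota_j'|\,(e^{isS_l}f_1)\circ\iota_j$ and $\zeta_j=|\iota_j'|\,f_0\circ\iota_j$. These are corresponding terms of $\cL_{is}^lf_1$ and $\cL^lf_0$, and $|\xi_j|\le\zeta_j\le C$. Hence
\begin{equation}\label{eq:loss}
1-\|\cL_{is}^lf_1\|_1\ge\int_J\big(\zeta_1+\zeta_2-|\xi_1+\xi_2|\big)\ge c\int_J\big(\zeta_1\zeta_2-\operatorname{Re}\xi_1\overline{\xi_2}\big).
\end{equation}
The last step uses $(\zeta_1+\zeta_2)^2-|\xi_1+\xi_2|^2\ge2\zeta_1\zeta_2-2\operatorname{Re}\xi_1\overline{\xi_2}$. First,
\[
\int_J\zeta_1\zeta_2\ge w_1w_2|J|(\inf\rho_{g_0})^2-C_\beta\|f_0-\rho_{g_0}\|_1 .
\]
Next, write $\xi_1\overline{\xi_2}=e^{is\Gamma y}U(y)$. Since $|\Phi'-\Gamma|\le\beta$ and $|\iota_jJ|\le2\beta|J|$, we have
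\[
\sup_J|U|+\Var_JU\le C\beta w_1w_2|s||J|+C_\beta .
\]
Integration by parts gives
\[
\Big|\int_J\xi_1\overline{\xi_2}\Big|\le\frac{C\beta}{|\Gamma|}w_1w_2|J|+\frac{C_\beta}{|s|} .
\]
Choose $\beta$ small, then $\eta$ small and $s_0$ large. For $|s|\ge s_0$ the right side of \eqref{eq:loss} is then at least a fixed $c_0\in(0,1)$. Also $\Var\cL_{is}^{k+l}f\le C|s|\le(1-c_0)s^2$, after increasing $s_0$. So $\cL_{is}^{k+l}$ contracts the norm $\max(\|f\|_1,s^{-2}\Var f)$ by the factor $1-c_0$. Iterating,
\begin{equation}\label{eq:high}
\|\cL_{is}^nf\|_1\le Ce^{-cn/\log|s|}\|f\|,\qquad|s|\ge s_0,\ g\in\cN .
\end{equation}

\smallskip\noindent\emph{Step 5: bounded frequencies.}
Consider $g_0$, write $\rho=\rho_{g_0}$, and let $s\ne0$. By \eqref{eq:LY}, $\cL_{is}$ has spectral radius at most $1$ and essential spectral radius less than $1$. Suppose that $\cL_{is}f=e^{it}f$ with $f\neq0$ and $t$ real. Then $|f|\le\cL|f|$, and the integrals agree. So, after scaling, $f=\rho u$ with $u\in BV$ and $|u|=1$. Equality in the triangle inequality gives $e^{ish}u=e^{it}u\circ g_0$. Then $\cL_{ijs}(\rho u^j)=e^{ijt}\rho u^j$ for all $j\geq 1$, contradicting \eqref{eq:high}. So the spectral radius is less than $1$.

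Put $u=\rho^{-1}\sum_{j\ge1}\cL^j((h-A)\rho)\in BV$. The martingale--coboundary decomposition gives $\sigma^2=m\big(\rho\,(h-A+u-u\circ g_0)^2\big)$. If this vanished, then $\cL_{is}(\rho e^{isu})=e^{isA}\rho e^{isu}$ for all $s$, again contradicting \eqref{eq:high}. Thus $\inf_{\cN}\sigma>0$ for small $\eta$.

There is now $s_2>0$ with $\operatorname{Re}P(is)\le-cs^2$ for $|s|\le s_2$ and $g\in\cN$. In this range the bound in Assumption \ref{B} follows from \eqref{eq:dec}. For each $s$ with $s_2\le|s|\le s_0$, the telescoping argument of Step 2 gives $k$ such that $\|\cL_{is'}^{2k}\|\le1/2$ for all $s'$ near $s$ and all $g\in\cN$, if $\eta$ is small. By compactness, one $\eta$ gives uniform exponential decay on this whole range. Together with \eqref{eq:high}, this proves Assumption \ref{B}.\qed

\subsection{First-order response}
From now on the initial law follows one of two regimes. Either $\mu_g=\mu$ is fixed and known, with a density in $BV$, or $\mu_g=\rho_gm$ is stationary, in which case $b=0$. We index systems by their maps. In both regimes, \eqref{eq:d} and Lemma \ref{lem:stab} show that
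\begin{equation}\label{eq:dist}
d(g,\tilde g)+\|\rho_g-\rho_{\tilde g}\|_1+|\fc(g)-\fc(\tilde g)|=\Ot\big(\|g-\tilde g\|_\infty+\|g'-\tilde g'\|_1\big)+\nil
\end{equation}
for $\fc\in\{A,\sigma,\gamma,b\}$. Define
\[
\nu_z(f)=m_z(f\phi_z),\qquad\Lambda_j(f)=\partial_z^j\nu_z(f)\big|_{z=0}.
\]
The next lemma is a linear response formula in the spirit of \cite{Bal}. Its remainder is small enough for perturbations that oscillate at the scale $1/n$.

\begin{lem}\label{lem:resp}
Let $g,\tilde g\in\cN$, $\delta=g-\tilde g$, $a=\|\delta\|_\infty$ and $\eps=\|\delta'\|_\infty$. Let $\cR$ denote any term of size $\Ot(a+\eps^2)+\nil$. Then
\begin{equation}\label{eq:resp}
P^{(j)}(0)-\tilde P^{(j)}(0)=-\tilde\Lambda_j(\delta'/\tilde g')+\cR,\qquad j=1,2,3 .
\end{equation}
For each $\fc\in\{A,\sigma,\gamma,b\}$ there is a real function $W_\fc$, depending on $\tilde g$ and $n$ but not on $g$, with
\[
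\|W_\fc\|_\infty=\Ot(1),\qquad\fc(g)-\fc(\tilde g)=m(W_\fc\,\delta')+\cR .
\]
\end{lem}

\begin{proof}
Put $v=\delta'/\tilde g'$, so that $\|v\|\le C$ and $\tilde g'/g'=1-v+O(\eps^2)$. By \eqref{eq:pert},
\begin{equation}\label{eq:lin}
\|\cL f-\tilde\cL((1-v)f)\|_1\le C(a+\eps^2)\|f\| .
\end{equation}
Let $|z|\le1/N$. Apply $\tilde m_z$ to $e^{P}\phi_z=\cL_z\phi_z$, and use \eqref{eq:lin} and \eqref{eq:weak} with $k=N$. This gives
\[
(e^{P}-e^{\tilde P})\,\tilde m_z(\phi_z)=-e^{\tilde P}\tilde m_z(v\phi_z)+\cR .
\]
By \eqref{eq:stab}, $|P-\tilde P|+\|\phi_z-\tilde\phi_z\|_1=\Ot(a+\eps)+\nil$. By \eqref{eq:weak}, we may therefore replace $\phi_z$ by $\tilde\phi_z$ on both sides, and then linearize the exponential, at a cost $\cR$. Hence
\[
P(z)-\tilde P(z)=-\tilde\nu_z(v)+\cR=-m\big(v\,\tilde\phi_z\,e^{z\tilde S_N-N\tilde P(z)}\big)+\cR .
\]
The function multiplying $v$ is bounded and analytic in $z$. Cauchy's formula on $|z|=1/N$ proves \eqref{eq:resp} and gives weights for $P',P'',P'''$ at $0$. Taylor's formula then gives $W_A$, $W_\sigma$ and $W_\gamma$.

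In the stationary regime take $W_b=0$. Otherwise $b=\sum_{k<N}m(h\cL^k\rho_\mu)-NA+\nil$. Telescoping with \eqref{eq:lin}, for $k<N$,
\[
m\big(h(\cL^k-\tilde\cL^k)\rho_\mu\big)=-\sum_{j<k}m\big(h\circ\tilde g^{k-j}\cdot v\,\cL^j\rho_\mu\big)+\cR .
\]
Replacing $\cL^j\rho_\mu$ by $\tilde\cL^j\rho_\mu$ costs $O(N\eps(a+\eps))$ in each term. Summing over $k$ and subtracting $NW_A$ gives $W_b$.
\end{proof}

\part{The Bootstrap}\label{part:two}

\section{The Bootstrap Algorithm}\label{sec:algo}

Fix a real number $r\ge2$. Let $[g]_r$ be the largest $C^{r-1}$ H\"older norm of $g'$ on a piece in case (PW), and its norm on $\bbT$ in case (SM). For integer $r$ we only ask that $g^{(r-1)}$ be Lipschitz. Let $g_0$ satisfy Assumption \ref{C} and $[g_0]_r<\infty$, and fix $M$ with $[g_0]_r<M$ and $\inf\rho_{g_0}>1/M$. Take $B$ large in terms of $r,M,Z$, and take $\eta$ from Theorem \ref{thm:maps}. The statistical model is
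\[
\cG=\big\{g:\ [g]_r\le M,\ \ \|g-g_0\|_\infty+\|g'-g_0'\|_\infty\le\eta/2,\ \ \rho_g\ge1/M\big\}\subset\cN .
\]
We observe $X_0,\dots,X_{n-1}$, with $X_0\sim\mu_g$ and $g\in\cG$ unknown. As in \cite{FZ}, $h$ and $Z$ are known.

Given an estimator $\hat g$, the bootstrap iterates $\hat g$ from an initial point with law $\mu_{\hat g}$. Conditionally on the data, the two bootstrap distribution functions are $\Fp_{\hat g}$ and $\Fnp_{\hat g}$. As in the theorems of \cite{FZ}, we ignore the Monte Carlo error in evaluating them.

We now construct the \emph{calibrated estimator} $g^\star$. Put
\[
\Delta=N^2/n,\qquad\Delta_k=2^{-k}\Delta,\qquad k_*=\lceil\tfrac12\log_2(1/\Delta)\rceil,\qquad\varpi=n^{-r-2}.
\]
Let $\cD_0$ cut each piece into equal cells of length comparable to $\Delta$. Let $\cD_k$ be obtained by halving these cells $k$ times. Nearby points of $\bbT$ are always lifted to nearby real numbers.

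\smallskip\noindent\textbf{Step 1 (thinning).}
Cut each piece into equal grid arcs of length comparable to $\varpi$. For $1\le j\le(n-2)/N$, draw $x_j$ uniformly from the grid arc containing $X_{jN}$. Let $y_j$ be the midpoint of the grid arc containing $X_{jN+1}$.

\smallskip\noindent\textbf{Step 2 (pilot).}
Use the first half of the pairs $(x_j,y_j)$. For each $I\in\cD_0$, take $\lceil r\rceil$ pairwise non-adjacent cells of the same piece within distance $O(\Delta)$ of $I$, and one point $x_j$ in each. Interpolate the corresponding pairs by a polynomial of degree less than $\lceil r\rceil$. Glue these polynomials with a smooth partition of unity at scale $\Delta$, on each piece in case (PW) and on $\bbT$ in case (SM). Call the result $\hat g$, and put $\hat\rho=\max(\rho_{\hat g},1/M)$.

\smallskip\noindent\textbf{Step 3 (residual functionals).}
For each $\fc\in\{A,\sigma,\gamma,b\}$, let $W=W_\fc$ be the weight of Lemma \ref{lem:resp} for $\tilde g=\hat g$. On a cell $I\in\cD_k$ with midpoint $x_I$, define
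\[
\psi_k(x)=12|I|^{-3}(x-x_I)\int_IW,
\]
and put $\chi_k=\psi_{k+1}-\psi_k$. A pair $(x,y)$ has residual $e=y-\hat g(x)$. Consider three pairs such that $x$ lies in some $I\in\cD_k$, $x'$ in the left third of $I$, and $x''$ in its right third. For these put
\[
H_k=\frac{9\,\chi_k(x)}{|I|^2\hat\rho(x)\hat\rho(x')\hat\rho(x'')}\Big(e-\frac{(x''-x)e'+(x-x')e''}{x''-x'}\Big),
\]
and put $H_k=0$ for all other triples.

Split the second half of the pairs into $N$ groups, each consisting of three batches of size $n_1\asymp1/\Delta$. In each group compute
\begin{equation}\label{eq:est}
\operatorname{ave}\frac{\psi_0(x)\,e}{\hat\rho(x)}+\sum_{0\le k<k_*}\operatorname{ave}H_k .
\end{equation}
The first average is over the first batch. The others are over the $n_1^3$ triples with one pair from each batch. Let $\Xi_\fc$ be the median of the $N$ results.

\smallskip\noindent\textbf{Step 4 (calibration).}
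Let $\cU$ be the set of real functions $u$ that are $C^1$ with Lipschitz derivative on each piece (on $\bbT$ in case (SM)) and satisfy
\[
\|u^{(j)}\|_\infty\le C_1\Delta^{r-j},\qquad j=0,1,2 .
\]
The constant $C_1=C_1(r,M,Z)$ is fixed in the proof of Theorem \ref{thm:upper}. The set $\cU$ is convex and compact in $C^1$. Choose measurably a minimizer $u\in\cU$ of $\max_\fc|m(W_\fc u')-\Xi_\fc|$, and return $g^\star=\hat g+u$.

\smallskip
If a step cannot be carried out, or produces a map outside $\cN$, we return $g_0$ by convention. This will have negligible probability, and $g_0$ is not otherwise used.

\section{Asymptotic Accuracy of the Bootstrap}

We say that a bound holds \emph{with overwhelming probability} if it fails with negligible probability, uniformly in $g\in\cG$. By the Borel--Cantelli lemma it then holds almost surely for all large $n$.

\begin{thm}\label{thm:spline}
Let $r=2$. Let $\hat g$ be the linear spline through the points $(X_i,X_{i+1})$, extended affinely to the ends of each piece in case (PW) and periodic in case (SM). In case (SM), $\hat g$ may also be the periodic cubic spline. With overwhelming probability,
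\[
\|\Fp_{\hat g}-\Fp_g\|_\infty=\Ot(n^{-3/2}),\qquad\|\Fnp_{\hat g}-\Fnp_g\|_\infty=\Ot(n^{-1}).
\]
\end{thm}

\begin{thm}\label{thm:upper}
Let $r\ge2$. With overwhelming probability, and hence also in expectation,
\begin{gather*}
\|\Fp_{g^\star}-\Fp_g\|_\infty=\Ot(n^{-r}),\\
\|\Fnp_{g^\star}-\Fnp_g\|_\infty+|A(g^\star)-A(g)|+|\sigma(g^\star)-\sigma(g)|=\Ot(n^{-r+1/2}).
\end{gather*}
\end{thm}

Both proofs start by reducing the orbit to an independent sample.

\begin{lem}\label{lem:iid}
The joint law of the pairs $(x_j,y_j)$ is within negligible total variation distance of a law under which they are independent and identically distributed. Under that law $|y_j-g(x_j)|\le C\varpi$, and $x_j$ has a density $\bar\rho$ with $1/M\le\bar\rho\le C$ and $\|\bar\rho-\rho_g\|_1\le C\varpi$.
\end{lem}

\begin{proof}
Refine the grid by its preimage under $g$. This gives a partition into $O(1/\varpi)$ arcs, which we call atoms. The pair $(x_j,y_j)$ is obtained from the atom of $X_{jN}$ by an independent randomization. For an atom $J$ and $j\ge1$, Assumption \ref{A} gives
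\[
\big\|\cL^N(\one_J\cL^{jN}\rho_\mu)-m(\one_J\rho_g)\,\cL^{(j+1)N}\rho_\mu\big\|_1\le C\kappa^N .
\]
So, up to a total variation error $C\kappa^N/\varpi$, the atom of $X_{jN}$ has the stationary law and is independent of $X_{(j+1)N}$. The latter point determines all later atoms. By induction the atoms are independent and stationary, up to an error $Cn\kappa^N/\varpi$. The density $\bar\rho$ is the average of $\rho_g$ on each grid arc, which gives the remaining claims.
\end{proof}

For independent pairs, a given cell of $\cD_0$ is missed by the first half of the sample with probability at most $e^{-c\Delta n/N}=e^{-cN}$. So, with overwhelming probability, no cell is missed.

\subsection{Splines}

\begin{proof}[Proof of Theorem \ref{thm:spline}]
With overwhelming probability the gaps between data points are $O(\Delta)$. Each slope of the linear spline is a value of $g'$ in the corresponding gap. Hence $\|\hat g'-g'\|_\infty\le C\Delta$ and $\Var_J\hat g'\le M(|J|+C\Delta)$.

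The second derivatives $s_i$ of the periodic cubic spline at its nodes solve equations
\[
t_is_{i-1}+2s_i+(1-t_i)s_{i+1}=6g_i,
\]
where $0<t_i<1$ and $g_i$ is a second divided difference of $g$. Diagonal dominance gives $\|\hat g''\|_\infty\le3\|g''\|_\infty$, and Rolle's theorem gives $\|\hat g'-g'\|_\infty\le C\Delta$.

In both cases $\|\hat g-g\|_\infty\le C\Delta^2$ and $\hat g\in\cN$. Apply \eqref{eq:dist}, \eqref{eq:cp} and \eqref{eq:cnp}.
\end{proof}

\subsection{The calibrated estimator}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Lemma \ref{lem:iid} we may assume that the pairs are independent.

\smallskip\noindent\emph{The pilot.}
Suppose that no cell is missed. The nodes used near a cell $I$ are $c\Delta$-separated. At these nodes the responses differ by $O(\Delta^r)$ from the Taylor polynomial of $g$ of degree $\lceil r\rceil-1$. By Lagrange's formula, the $j$th derivative of the interpolant is within $O(\Delta^{r-j})$ of $g^{(j)}$ near $I$, for $j=0,1,2$. Gluing preserves these bounds. So we may fix $C_1$ such that
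\[
\delta:=g-\hat g\in\cU .
\]
Then $\hat g+\cU\subset\cN$ if $B$ is large. By \eqref{eq:dist}, $\|\bar\rho-\hat\rho\|_1=\Ot(\Delta^{r-1})$. We condition on the first half of the sample from now on.

\smallskip\noindent\emph{A multiscale identity.}
We show that \eqref{eq:est} estimates $m(W\delta')$. By linearity we may assume $\|W\|_\infty\le1$, so that $|\psi_k|+|\chi_k|\le C/\Delta_k$. Integration by parts shows that $12|I|^{-3}\int_I(x-x_I)\delta$ is a weighted average of $\delta'$ over $I$. This has two consequences.

First, $|m(\psi_k\delta)-m(W\delta')|\le C\Delta_k\|\delta''\|_\infty$. Second, on each $I\in\cD_k$ the function $\chi_k$ is orthogonal to affine functions, as in Alpert's multiwavelets \cite{Al}. Since $\Delta_{k_*}\asymp\Delta^{3/2}$,
\begin{equation}\label{eq:multi}
m(W\delta')=m(\psi_0\delta)+\sum_{k<k_*}m(\chi_k\delta)+O(\Delta^{r-1/2}).
\end{equation}

\smallskip\noindent\emph{Bias and variance.}
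We have $e=\delta(x)+O(\varpi)$. The summands in the first average of \eqref{eq:est} are $O(\Delta^{r-1})$. As an estimate of $m(\psi_0\delta)$, that average therefore has standard deviation $O(\Delta^{r-1/2})$ and bias $O(\Delta^{r-1}\|\bar\rho-\hat\rho\|_1+\varpi/\Delta)$.

The bracket in $H_k$ is, up to $O(\varpi)$, the error of linear interpolation of $\delta$ inside a cell. It is thus $O(\Delta_k^2\Delta^{r-2})$, and
\[
|H_k|\le C\Delta^{r-2}/\Delta_k .
\]
Suppose for a moment that $\hat\rho=\bar\rho$ and $e=\delta(x)$. Integrating first in $x$ removes the affine interpolant, so $\E H_k=m(\chi_k\delta)$. Now $H_k$ vanishes unless its three points share a cell. So in general
\[
|\E H_k-m(\chi_k\delta)|\le C\Delta^{r-2}\Delta_k\|\bar\rho-\hat\rho\|_1+C\varpi/\Delta_k .
\]
As $r\ge2$, both biases are $O(\Delta^{r-1/2})$.

Triples with no common index are independent. A fraction $O(n_1^{-i})$ of the pairs of triples have exactly $i$ common indices, for $i=1,2,3$. Both kernels are then non-zero only if $6-i$ independent points share a cell. This has probability $O(\Delta_k^{5-i})$. Hence the variance of $\operatorname{ave}H_k$ is at most
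\[
C\,\frac{\Delta^{2r-4}}{\Delta_k^2}\sum_{i=1}^3n_1^{-i}\Delta_k^{5-i}\le C\Delta^{2r-4}\sum_{i=1}^3\Delta^i\Delta_k^{3-i}\le C\Delta^{2r-1}.
\]
Summing over $k$ and using \eqref{eq:multi}, the root mean square error of \eqref{eq:est} is $O(\Delta^{r-1/2}\log n)$. Chebyshev's inequality in each group and Hoeffding's inequality across the $N$ groups give, with overwhelming probability,
\[
\max_\fc|\Xi_\fc-m(W_\fc\delta')|=\Ot(\Delta^{r-1/2}).
\]

\smallskip\noindent\emph{Calibration.}
Since $\delta\in\cU$, the minimizer $u$ satisfies $m(W_\fc(u-\delta)')=\Ot(\Delta^{r-1/2})$ for each $\fc$. Apply Lemma \ref{lem:resp} to the pairs $(g^\star,\hat g)$ and $(g,\hat g)$, and subtract:
\[
\fc(g^\star)-\fc(g)=m(W_\fc(u-\delta)')+\Ot(\Delta^r+\Delta^{2r-2})=\Ot(n^{-r+1/2}).
\]
Also $d(g^\star,g)=\Ot(n^{-r+1})$ by \eqref{eq:dist}. Now \eqref{eq:cp} and \eqref{eq:cnp} complete the proof.
\end{proof}

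\begin{rem}\label{rem:mu}
Suppose that $\mu$ is unknown and the bootstrap starts from a law $\mu^*$ whose density has bounded $BV$ norm. By Corollary \ref{cor:compare}, the bounds on distribution functions above acquire an extra term $\Ot(n^{-1/2}\|\rho_{\mu^*}-\rho_\mu\|_1)$.

An error of order $n^{-1/2}$ is then unavoidable, even if $g$ is known. Compare the stationary density $\rho$ with $\rho+t(1-\cL)((h-A)\rho)$ for a small fixed $t>0$. The two laws of the data have likelihood ratio in $[1/2,2]$. The values of $b$ are $0$ and $t\,m((h-A)^2\rho)>0$. By Theorem \ref{thm:edge}, the distribution functions differ at $0$ by at least $cn^{-1/2}$.
\end{rem}

\section{Optimality of the Bootstrap}

\begin{thm}\label{thm:lower}
Let $r\ge2$ and let $\cG$ be as in Section \ref{sec:algo}. In either regime for the initial law, there is $C$ such that for all large $n$
\begin{align*}
\inf_{\hat F}\sup_{g\in\cG}\E_g\|\hat F-\Fp_g\|_\infty&\ge n^{-r}(\log n)^{-C},\\
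\inf_{\hat F}\sup_{g\in\cG}\E_g\|\hat F-\Fnp_g\|_\infty&\ge n^{-r+1/2}(\log n)^{-C}.
\end{align*}
The infima are over all estimators based on $X_0,\dots,X_{n-1}$, possibly randomized. The second bound also holds for the estimation of $A$ and of $\sigma$.
\end{thm}

The bound holds around every admissible $g_0$. The key point is that the coefficients respond to perturbations supported on most arcs of length about $1/n$.

\begin{lem}\label{lem:bumps}
Let $\fc\in\{A,\sigma,\gamma\}$, and let $R$ be an integer with $8n\le R\le n^2$. There are a number $\alpha=R^{-r+1}N^{-C}$ and at least $R/2$ disjoint arcs $I$ of length $1/R$, carrying functions $\psi_I\in C_c^\infty(I)$, with the following properties. For all signs $\omega_I=\pm1$, the map $g_\omega=g_0+\sum_I\omega_I\psi_I$ lies in $\cG$, and
\begin{gather}
\|g_\omega-g_0\|_\infty\le C\alpha/R,\qquad\|g_\omega'-g_0'\|_\infty\le C\alpha,\label{eq:size}\\
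\fc(g_\omega)-\fc(g_0)=-\sum_I\omega_I\beta_I+\Ot(\alpha/R),\label{eq:signs}
\end{gather}
where the numbers $\beta_I\asymp\alpha/R$ are positive and do not depend on $\omega$.
\end{lem}

\begin{proof}
All spectral objects refer to $g_0$. Let $q=1,2,3$ for $\fc=A,\sigma,\gamma$ respectively. The identity $m_z\circ\cL_z=e^{P}m_z$ and \eqref{eq:dec} give, for $\varphi,f\in BV$ and $k,l\ge0$,
\begin{equation}\label{eq:mix}
m_z(\varphi\cdot f\circ g_0^{k+l})=m_z(\varphi)\,\nu_z(f)+O\big(\kappa^l\|f\|\,\|e^{-kP(z)}\cL_z^k\varphi\|\big).
\end{equation}

\smallskip\noindent\emph{Step 1: a test function.}
Consider the Taylor polynomials of $z\mapsto\nu_z(f)$ modulo $z^4$, for real $f\in BV$. They form a linear subspace of $\mathbb R[z]/(z^4)$, which is closed because it is finite-dimensional. By \eqref{eq:mix}, $\nu_z(f_1\cdot f_2\circ g_0^l)\to\nu_z(f_1)\nu_z(f_2)$ uniformly near $z=0$ as $l\to\infty$. So this subspace is an algebra. It contains $1$ and
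\[
\nu_z(h-A)=P'(z)-A=\sigma^2z+O(z^2),
\]
and so it is all of $\mathbb R[z]/(z^4)$. Fix a real $f\in BV$ with $\nu_z(f)=z^q/q!+O(z^4)$.

\smallskip\noindent\emph{Step 2: good arcs.}
Cut $\bbT$ into $R$ equal open arcs. For such an arc $I$, let $k=k_I$ be the first time at which $g_0^kI$ has length at least $1/N$ or contains an endpoint of $\cP$. By expansion, $k\le C\log n$. Call $I$ \emph{good} if $|g_0^kI|\ge1/N$.

Every other arc is mapped into the $1/N$-neighbourhood of the endpoints of $\cP$ at some time $k\le C\log n$. Since $\cL^k\one\le C$, these arcs have total length $O(\log n/N)=o(1)$.

On a good arc, $S_k$ and $\log|(g_0^k)'|$ have uniformly bounded variation, and $|(g_0^k)'|\asymp R/N$. So
\[
\|e^{-kP(z)}\cL_z^k(\varphi\one_I)\|\le C\|\varphi\|N/R,\qquad|z|\le1/N .
\]
Take $l\asymp\log N$ with $\kappa^l\le N^{-6}$, and put $v_I=\one_I\cdot f\circ g_0^{k+l}$. Use \eqref{eq:mix} with $\varphi=\phi_z\one_I$, and then with $z=0$ and $\varphi=g_0'\one_I$. Since $\nu_0(f)=0$, we get
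\[
\nu_z(v_I)=\nu_z(\one_I)\nu_z(f)+O(N^{-5}/R),\qquad m(g_0'v_I)=O(N^{-5}/R).
\]
By Cauchy's estimate,
\begin{equation}\label{eq:jet}
\Lambda_j(v_I)=\one_{\{j=q\}}\,m(\one_I\rho_{g_0})+O(N^{-2}/R),\qquad1\le j\le q .
\end{equation}

\smallskip\noindent\emph{Step 3: smoothing.}
The function $g_0'v_I$ is bounded, and its variation is at most $C^l\le N^{C_2}$. Put $t=N^{-C_2-5}/R$. Set this function to zero within $2t$ of the ends of $I$, and mollify it at scale $t$. Then subtract a multiple of a standard bump on $I$ to make its integral zero. We obtain $u_I\in C_c^\infty(I)$ with
\[
m(u_I)=0,\qquad\|u_I-g_0'v_I\|_1\le CN^{-5}/R,\qquad\|u_I^{(j)}\|_\infty\le C_jt^{-j}.
\]
By \eqref{eq:weak} with $k=N$ and Cauchy's estimate, \eqref{eq:jet} also holds for $u_I/g_0'$.

Let $\alpha=t^{r-1}/N$, and let $\psi_I$ be the primitive of $\alpha u_I$ supported in $I$. Then \eqref{eq:size} holds and $[g_\omega-g_0]_r\le C/N$, so $[g_\omega]_r\le M$ for large $n$. Since $\alpha\le1/R$, the remainder in \eqref{eq:resp} is $\Ot(\alpha/R)$. Now $\fc$ is a smooth function of $P'(0),\dots,P^{(q)}(0)$, with positive derivative in the last variable. So \eqref{eq:signs} follows from \eqref{eq:resp}, \eqref{eq:jet} and Taylor's formula.

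\smallskip\noindent\emph{Step 4: the invariant density.}
It remains to arrange that $\rho_{g_\omega}\ge1/M$. Fix a large integer $k$, independent of $n$. Let $E$ be the finite set of endpoints of $\cP$ and of the arcs $g_0^jI'$, for $I'\in\cP_j$ and $j\le k$. Discard the boundedly many good arcs whose closures meet $E$. At least $R/2$ arcs remain, and $g_\omega=g_0$ near $E$.

By induction on $j\le k$, corresponding branches of $g_\omega^j$ and $g_0^j$ have the same images. Their inverses are $o(1)$-close in $C^1$ as $n\to\infty$. For a given point, the arcs joining its corresponding preimages under $g_\omega^k$ and $g_0^k$ overlap at most twice. Hence, for $\varphi\in BV$,
\[
\|\cL_{g_\omega}^k\varphi-\cL_{g_0}^k\varphi\|_\infty\le2\lambda^{-k}\Var\varphi+o(1)\|\varphi\| .
\]
Taking $\varphi=\rho_{g_\omega}$ gives $\|\rho_{g_\omega}-\rho_{g_0}\|_\infty\le C(\lambda^{-k}+\kappa^k)+o(1)$. For $k$ large this is less than $\inf\rho_{g_0}-1/M$.
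\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Apply Lemma \ref{lem:bumps} with $R=8n$, and let the signs be independent and uniform. Suppose first that $X_0$ has a fixed law. Reveal $\omega_I$ when the orbit first enters $I$. The data are determined by $X_0$ and the revealed signs. Given these, at least $3n$ signs remain, and they are independent and uniform.

By the Berry--Esseen theorem, $\sum_I\omega_I\beta_I$ lies in any given interval of length $c\alpha/\sqrt n$ with conditional probability at most $1/2$. The remainder in \eqref{eq:signs} is $o(\alpha/\sqrt n)$. So every estimator $\hat\fc$ satisfies
\begin{equation}\label{eq:anti}
\Prob\big(|\hat\fc-\fc(g_\omega)|\ge c\alpha/\sqrt n\big)\ge c .
\end{equation}
In the stationary regime $\rho_{g_\omega}\ge1/M$. The joint law of $(\omega,X_0)$ therefore dominates $1/M$ times the law in which $X_0$ is uniform and independent of $\omega$. So \eqref{eq:anti} holds there too. Since $\alpha\asymp n^{-r+1}N^{-C}$, this proves the claims for $A$ and $\sigma$.

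Given an estimator $\hat F$ of $\Fp_g$, put $\hat\gamma=\gamma(g_0)+T^{\mathrm p}(\hat F-\Fp_{g_0})$. By \eqref{eq:Tp}, \eqref{eq:dist} and \eqref{eq:size},
\[
|\hat\gamma-\gamma(g_\omega)|\le C\sqrt n\,\|\hat F-\Fp_{g_\omega}\|_\infty+\Ot(\alpha/n).
\]
By \eqref{eq:anti} with $\fc=\gamma$, we get $\|\hat F-\Fp_{g_\omega}\|_\infty\ge c\alpha/n$ with probability at least $c$.

For the non-pivoted bound use \eqref{eq:Tnp} and $\fc=\sigma$ in the same way. Here $T^{\mathrm{np}}$ has norm $1$, and $\sigma\mapsto\fN(1/\sigma)$ is bi-Lipschitz near $\sigma(g_0)$.
\end{proof}

Finally, linear splines lose a factor $\sqrt n$ against the optimal rates.

\begin{prop}\label{prop:linear}
Let $r=2$, let $g_0$ be affine on each piece, and let $\hat g$ be the linear spline of Theorem \ref{thm:spline}. Then for all large $n$
\[
\sup_{g\in\cG}\E_g\|\Fp_{\hat g}-\Fp_g\|_\infty\ge n^{-3/2}(\log n)^{-C},\qquad\sup_{g\in\cG}\E_g\|\Fnp_{\hat g}-\Fnp_g\|_\infty\ge n^{-1}(\log n)^{-C}.
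\]
\end{prop}

\begin{proof}
Let $\fc=\gamma$ or $\sigma$. Apply Lemma \ref{lem:bumps} with $R=nN^{C_3}$, where $C_3$ is a large integer, and let $g=g_\omega$ with all signs positive. By \eqref{eq:signs}, $|\fc(g)-\fc(g_0)|\ge c\alpha$.

With overwhelming probability the gaps are $O(\Delta)$ and $\hat g\in\cN$. The function $\hat g-g_0$ is the linear spline of $g-g_0$. By \eqref{eq:size}, it changes by $O(\alpha/R)$ across each of the at most $n$ interior gaps, and its slopes are $O(\alpha)$. Hence
\[
\|\hat g-g_0\|_\infty+\|\hat g'-g_0'\|_1\le C\alpha(n/R+\Delta).
\]
By \eqref{eq:dist}, $\fc(\hat g)-\fc(g_0)=o(\alpha)$ if $C_3$ is large. Thus $|\fc(\hat g)-\fc(g)|\ge c\alpha$, while $d(\hat g,g)=\Ot(\alpha)$. Since $\alpha=n^{-1}N^{-C}$, the result follows from \eqref{eq:Tp} and \eqref{eq:Tnp}.
\end{proof}

\end{document}
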